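# Spin noise determines the order parameter of a spinor condensate of any spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spinor condensate chooses its orientation at random in each realization, so the mean Zeeman populations hide its magnetic order. Spin noise after a rotation has been used to recover one relative phase of a spin 1 condensate. Here we prove that this measurement determines the entire spinor, for every spin $F\ge1$, up to a rotation about the field and one mirror reflection. Any single rotation angle other than $0$, $\pi/2$ and $\pi$ is enough, supplemented for uniaxial states by the unrotated populations. The distribution of the orientation need not be known. It suffices to have $8F$ atoms per realization, which is optimal within a factor of four. At zero field no rotation is needed. For almost every state of a large condensate, four images with unknown orientations suffice, whatever the spin.

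## I. Introduction

The order parameter of a spin $F$ Bose-Einstein condensate is a spinor with $2F+1$ components. Besides ferromagnetic and nematic states, it can describe phases with the symmetry of a tetrahedron, an octahedron or a prism [1,2]. These phases are hard to tell apart. The orientation of the order parameter varies between realizations, and much of the information on its shape resides in the fluctuations of the Zeeman populations [3].

Zibold *et al.* [4] used these fluctuations to reveal nematic order in a spin 1 condensate. They rotated the spin, recorded Stern-Gerlach (SG) images, and inferred the locked relative phase from the magnetization variance and from a Gaussian likelihood model. Their analysis assumes a uniformly distributed azimuth, and they suggested that the method should extend to larger spins. Later experiments, also on spin 1, reconstructed a many-body state by maximum likelihood [5] or used auxiliary hyperfine levels to read out more observables [6,7].

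For arbitrary spin, the classical uniqueness theorems require known measurement axes. A density matrix is determined by $4F+1$ axes [8], and a generic pure state by three [9,10]. Self-calibrating tomography allows unknown but reproducible control parameters [11]. Orbit recovery allows random rotations with an unknown distribution [12], but that result concerns generic signals observed in full, whereas an SG image contains only squared moduli. To our knowledge, it has remained open whether SG noise determines a spinor of arbitrary spin.

In this article we show that it does, for all pure states, including the symmetric ones that occur as ground states. The proof uses the algebraic curve on which the single-shot populations lie, and disregards how they are distributed along it. We borrow this point of view from ellipse fitting in atom interferometry [13].

Section II sets up the model. Section III proves the main result, that one rotation angle determines the spinor. Section IV treats zero field, Section V bounds the number of images, and Section VI concludes. Two algebraic lemmas are proved in the Appendices. All results are analytical.

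## II. Theoretical description of randomly oriented condensates

This Section expresses the populations through Majorana polynomials and relates the counting statistics to an algebraic variety. We use the single-mode approximation and assume ideal detection.

### A. Geometric description of spin $F$ wavefunctions

Let $d=2F$, and let $\zeta$ be a normalized spinor, defined up to a phase. An SG measurement along the axis $\mathbf n$ with polar angles $(\theta,\alpha)$ has probabilities

$$p_m(\mathbf n)=\left|\langle m|e^{i\theta S_y}e^{i\alpha S_z}|\zeta\rangle\right|^2 .\tag{1}$$

Each $p_m$ is a polynomial of degree at most $d$ in $\mathbf n$. The Husimi function $p_F$ determines $\zeta$. The group $O(3)$ acts on spinors through its action on $\mathbf n$. Inversion is time reversal, and reflection in the $xz$ plane is complex conjugation. We write $O(2)$ for the subgroup fixing $\mathbf e_z$. A spinor is *uniaxial* if it is an eigenstate of $\mathbf S\cdot\mathbf u$ for some real unit vector $\mathbf u$.

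Regard $\zeta$ as a symmetric state of $d$ spins $1/2$ [14]. Define

$$a_k=\binom dk^{-1/2}\zeta_{F-k},\qquad b_k=(-1)^{d-k}a_{d-k}^*,\tag{2}$$

and set $A=\sum_k a_ke_k$ and $B=\sum_k b_ke_k$, where $e_k$ are the elementary symmetric polynomials in $d$ variables. With all arguments equal to $x$, these become the Majorana polynomials $A(x)$ and $B(x)$ of $\zeta$ and of its time reverse. The roots of $B$ are the antipodes of those of $A$. The state is uniaxial exactly when all its roots lie on one axis.

Put $x=\tan(\theta/2)e^{-i\alpha}$ and $y=-\cot(\theta/2)e^{-i\alpha}$. The spin $1/2$ projectors along $\pm\mathbf n$ are

$$\Pi_+=\frac{(y,-1)^T(1,x)}{y-x},\qquad \Pi_-=\frac{(x,-1)^T(1,y)}{x-y}.$$

Let $A_m(x,y)$ denote $A$ with $F+m$ arguments equal to $x$ and $F-m$ equal to $y$, and likewise for $B$. Taking the expectation of $\Pi_+^{\otimes(F+m)}\otimes\Pi_-^{\otimes(F-m)}$ gives

$$p_m=w_m\frac{A_m(x,y)\,B_{-m}(x,y)}{(y-x)^d},\qquad w_m=(-1)^{F-m}\binom d{F-m}.\tag{3}$$

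We use Eq. (3) to define $p$ for independent complex $x\ne y$, which parametrize the complex sphere $\mathbf n\cdot\mathbf n=1$. We also allow pairs $(A,B)$ that do not obey Eq. (2).

A complex rotation is a Möbius map $g$ applied to both $x$ and $y$. Since $gy-gx=(y-x)\sqrt{g'(x)g'(y)}$, the function $p(gx,gy)$ is again of the form (3), with

$$A\to A(gx_1,\dots,gx_d)\prod_i g'(x_i)^{-1/2}\tag{4}$$

and the same replacement for $B$.

### B. Counting statistics

In each realization, $N$ atoms occupy the same spinor with a random orientation. The counts $N_m$ are then multinomial with probabilities $p_m(\mathbf n)$, where $\mathbf n$ is random. We consider two settings.

* **R (rotation).** A pulse of known angle $\theta$ precedes the image. The azimuth $\alpha$ has an unknown distribution with infinite support. Spinors are *equivalent* if they are related by $O(2)$. For $F=1$ and uniform $\alpha$, this is the protocol of Ref. [4].
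* **Z (zero field).** No pulse is applied, and $\mathbf n$ has an unknown probability density on the sphere. Spinors are *equivalent* if they are related by $O(3)$.

Let $V_\zeta\subset\mathbb C^{d+1}$ be the Zariski closure of the set of vectors $p(\mathbf n)$, where $\mathbf n$ runs over the circle of latitude $\theta$ (R) or over the sphere (Z). This variety is irreducible. In setting R, $p$ is a Laurent polynomial in $e^{i\alpha}$ with exponents between $-d$ and $d$, so $\deg V_\zeta\le2d$. In setting Z, Eq. (3) has bidegree $(d,d)$, so $\deg V_\zeta\le2d^2$.

**Lemma 1.** *The counting statistics determine $V_\zeta$ if $N\ge8F$ in setting R, or $N\ge16F^2$ in setting Z.*

*Proof.* The factorial moments of the counts give all moments of $p$ up to order $N$. A polynomial $q$ vanishes on $V_\zeta$ exactly when $\mathbb E|q(p)|^2=0$. Indeed, if $q\circ p$ is not identically zero, its zero set is finite on the circle, or has measure zero on the sphere. The statistics therefore identify all polynomials of degree at most $N/2$ that vanish on $V_\zeta$. An irreducible variety of degree $\Delta$ is the common zero set of polynomials of degree at most $\Delta$ [15]. ∎

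## III. Spin noise after one rotation determines the spinor

### A. Main result

**Theorem 1.** *Let $F\ge1$, $N\ge8F$, $0<\theta<\pi$ and $\theta\ne\pi/2$. Suppose that $\zeta$ and $\eta$ give the same counting statistics in setting R, possibly with different distributions of $\alpha$.*

*(a) If at least one of them is not uniaxial, they are equivalent.*

*(b) If both are uniaxial and their populations without rotation also agree, they are equivalent.*

The restrictions are close to optimal.

* The mirror ambiguity is unavoidable, since $\zeta\to\zeta^*$ amounts to $\alpha\to-\alpha$.
* The angles $0$ and $\pi$ reveal no phases. At $\theta=\pi/2$, a half turn about $\mathbf e_x$ preserves the circle of axes and reverses $\langle S_z\rangle$.
* At least $2F$ atoms are necessary. Take $\alpha$ uniform and $\zeta$ supported on $m=F,F-1,-F$. The $N$-atom density matrix only connects Fock states whose occupations differ by a multiple of $(2F-1,-2F,1)$. For $N<2F$ it is diagonal, and it does not depend on the phases of $\zeta$.

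By Lemma 1, it is enough to prove the theorem under the assumption $V_\zeta=V_\eta$. We compare the two parametrizations of this curve near one of its points at infinity.

### B. Expansion of the curve at infinity

Write $c=\cos\theta$ and $s=\sin\theta$, both nonzero, and $t=-e^{-i\alpha}/s$. On the circle, $x=(c-1)t$ and $y=(c+1)t$. Define polynomials $K_k(m)$ by

$$\sum_kK_k(m)t^k=[1+(c-1)t]^{F+m}[1+(c+1)t]^{F-m}.\tag{5}$$

These are Krawtchouk polynomials, whose relation to rotation matrices is classical [16]. Equation (3) becomes

$$p_m(t)=\frac{w_m}{(2t)^d}\Big[\sum_ka_kK_k(m)t^k\Big]\Big[\sum_kb_kK_k(-m)t^k\Big].\tag{6}$$

Let $r$ and $l$ be the smallest indices with $a_r\ne0$ and $b_l\ne0$. Then $D=d-r-l$ is the distance between the extreme occupied Zeeman levels. The nonzero coefficients lie among $a_r,\dots,a_{r+D}$ and $b_l,\dots,b_{l+D}$. Set

$$U_0=K_r(m)K_l(-m),\quad U_k^+=K_{r+k}(m)K_l(-m),\quad U_k^-=K_r(m)K_{l+k}(-m).$$

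**Lemma 2** (Appendix A). *Let $1\le k\le D$.*

*(i) The polynomial $U_0$ has degree $r+l$. Given up to a factor, it determines $(r,l)$.*

*(ii) Both $U_k^\pm$ have degree $r+l+k$, and every nontrivial combination of them has degree at least $r+l+k-1$.*

*(iii) The polynomials $U_0,U_k^+,U_k^-$ are linearly independent, unless $k=1$ and $r=l=0$.*

These degrees do not exceed $d$. A linear relation that holds for the $d+1$ values of $m$ is therefore an identity of polynomials.

To prove part (a), assume that $\eta$ is not uniaxial, and mark its data with primes. Then $D'\ge1$, the common variety is a curve, and so $D\ge1$. At $t=0$, $p_m$ has the leading term $2^{-d}w_ma_rb_lU_0(m)t^{-D}$. This defines a branch of the curve at infinity.

The parametrization by $\eta$ maps the Riemann sphere onto the normalization of the projective curve. It reaches this branch at one of its poles, $t'=0$ or $t'=\infty$. Complex conjugation of $\eta$ exchanges the poles, so we may take $t'=0$. The limiting directions agree, and Lemma 2(i) gives $(r',l')=(r,l)$.

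Both parametrizations now have a pole of order $D$, so they cover the branch with the same ramification index. Taking a root of a local coordinate on the branch gives an analytic function

$$t'=\mu t\,(1+\tau_1t+\tau_2t^2+\cdots),\qquad \mu\ne0,$$

such that $p^\eta(t')=p^\zeta(t)$. We absorb $\mu$ by the rescaling

$$a'_k\to\lambda\mu^{k-F}a'_k,\qquad b'_k\to\lambda^{-1}\mu^{k-F}b'_k.\tag{7}$$

The leading terms give $a'_rb'_l=a_rb_l$, so we can choose $\lambda$ such that $a'_r=a_r$ and $b'_l=b_l$.

It remains to show that all rescaled coefficients of $\eta$ equal those of $\zeta$. Once this is known, Eqs. (2) and (7) force $|\lambda\mu^{k-F}|=1$ on every occupied level. There are at least two such levels, so $|\mu|=|\lambda|=1$. Equation (7) is then a rotation about $z$ combined with a phase, which proves (a).

### C. States with an empty extreme Zeeman level

Write $\Delta a_k=a'_k-a_k$ and $\Delta b_k=b'_k-b_k$. Suppose that $\Delta a_{r+i}=\Delta b_{l+i}=\tau_i=0$ for $1\le i<k$. The coefficient of $t^{k-D}$ in $p^\eta(t')-p^\zeta(t)$ gives

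$$b_l\,\Delta a_{r+k}\,U_k^++a_r\,\Delta b_{l+k}\,U_k^--Da_rb_l\,\tau_k\,U_0=0.\tag{8}$$

If $(r,l)\ne(0,0)$, Lemma 2(iii) shows that the three unknowns vanish. Induction up to $k=D$ completes this case.

### D. States with both extreme levels occupied

For $r=l=0$, only the step $k=1$ fails. Since $K_1(m)=dc-2m$, Eq. (8) leaves one free parameter $\delta$:

$$\Delta a_1=\delta a_0,\qquad\Delta b_1=\delta b_0,\qquad\tau_1=2c\delta .$$

We show that $\delta=0$, after which the induction proceeds as before.

*Removing the first-order mismatch.* Apply Eq. (4) to $(A',B')$ with $gx=x/(1-\delta x)$. The resulting pair $(\hat A,\hat B)$ agrees with $(A,B)$ in the coefficients of index $0$ and $1$. The vector $p^\eta(t')$ is given by Eq. (3) for $(\hat A,\hat B)$, evaluated at $\hat x=g^{-1}((c-1)t')$ and $\hat y=g^{-1}((c+1)t')$. Using $t'=t+2c\delta t^2+O(t^3)$, we find

$$\hat x=(c-1)t-\delta s^2t^2+O(t^3),\qquad\hat y=(c+1)t-\delta s^2t^2+O(t^3).\tag{9}$$

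The mismatch has become a second-order displacement away from the circle.

*Choosing a rotation generator.* Let $\Phi_\sigma$ be the flow of the vector field $(1+\beta x+\gamma x^2)\partial_x$. By Eq. (4), it acts on the coefficients as $e^{\sigma X}$, where

$$(X\hat A)_k=(d-k)\hat a_{k+1}+\beta(k-F)\hat a_k-\gamma k\,\hat a_{k-1}.$$

Choose $\beta=a_1/a_0+b_1/b_0$. Then $(X\hat A)_0/a_0=-(X\hat B)_0/b_0$, and we call this number $\chi$. We may use $X_+=X-\chi$ on $\hat A$ and $X_-=X+\chi$ on $\hat B$, because the extra factors cancel in Eq. (3). Both $X_+\hat A$ and $X_-\hat B$ have a vanishing coefficient of index $0$. Choose $\gamma$ so that $(X_+\hat A)_1=0$ as well.

The polynomials $X_+\hat A$ and $X_-\hat B$ cannot both vanish. Otherwise a nonzero complex rotation generator would annihilate $p^\eta$. Since $p^\eta$ is real on the real sphere, the real and imaginary parts of that generator would annihilate it too, and $\eta$ would be uniaxial.

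Let $k\ge1$ be the smallest index at which one of the two has a nonzero coefficient, and put

$$W(m)=b_0\,(X_+\hat A)_k\,K_k(m)+a_0\,(X_-\hat B)_k\,K_k(-m).$$

This polynomial has degree at most $k\le d$ and is not constant. For $k\ge2$ this follows from Lemma 2(ii), and for $k=1$ from the choice of $\gamma$.

*Comparing the expansions.* By the inverse function theorem, $(\hat x,\hat y)$ is the image under $\Phi_\sigma$ of the point $((c-1)t'',(c+1)t'')$, with $\sigma$ and $t''$ analytic in $t$. Equation (9) gives

$$\sigma=-\delta s^2t^2+O(t^3),\qquad t''=t\,(1+\hat\tau_2t^2+\cdots).$$

The operators $X_\pm$ lower the smallest nonzero index by at most one. For $i\ge2$, the terms $\sigma^iX_\pm^i$ therefore contribute at relative order $t^{2i+k-i+1}$ or higher, which is $O(t^{k+3})$. So does the product of the two first-order terms. Denoting by $\hat p$ the function (6) for $(\hat A,\hat B)$, we obtain

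$$p_m^\zeta(t)=\hat p_m(t'')-\frac{w_m}{(2t)^d}\left[\delta s^2t^{k+2}W(m)+O(t^{k+3})\right].$$

At each relative order $i$ with $2\le i\le k+1$, Eq. (8) applies to the hatted quantities. It gives $\hat a_i=a_i$, $\hat b_i=b_i$ and $\hat\tau_i=0$, where coefficients of index larger than $d$ are simply absent. At order $i=k+2$,

$$b_0(\hat a_i-a_i)U_i^++a_0(\hat b_i-b_i)U_i^--d\,a_0b_0\hat\tau_i=\delta s^2W.$$

If $i>d$, the first two terms are absent. If $i\le d$, they must vanish, since by Lemma 2(ii) their sum would otherwise have degree at least $k+1>\deg W$. In both cases $\delta s^2W$ is constant, so $\delta=0$. This proves part (a).

### E. Uniaxial states

Let $\zeta$ have eigenvalue $m_0\ge0$ along $\mathbf u$, and put $Z=\mathbf n\cdot\mathbf u$. The moments $M_j=\sum_mm^jp_m$ are

$$M_1=m_0Z,\qquad M_2=m_0^2Z^2+\tfrac12[F(F+1)-m_0^2](1-Z^2).\tag{10}$$

The variety is a point exactly when $\mathbf u=\pm\mathbf e_z$, and the unrotated populations then identify the state. Otherwise the variety determines $m_0$: either $M_1\equiv0$ and $m_0=0$, or $m_0$ follows from the value of $M_2$ at $M_1=0$.

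Without rotation, $Z=u_z$. Equation (10) gives $u_z$ if $m_0>0$. It gives $u_z^2$ if $m_0=0$, in which case $\pm\mathbf u$ describe the same state. This proves part (b). ∎

### F. Spin 1 and finite temperatures

For $F=1$, complex conjugation reverses the relative phase $\Theta$ of Ref. [4]. Theorem 1 thus recovers the initial populations and $|\Theta|$ without any model for the distribution of $\alpha$.

For a phase-locked state the inversion is explicit. After a rotation about $z$, its Cartesian components are $\sqrt q\,\mathbf u+i\sqrt{1-q}\,\mathbf e_y$, with $\mathbf u$ a unit vector in the $xz$ plane. Its spin length is $\ell=2\sqrt{q(1-q)}$ and its alignment is $\mathcal A=|2q-1|$. Suppose that the transverse spin is nonzero, and let $\vartheta$ be the polar angle of the spin. With $Z=M_1/\ell$,

$$p_0=(1-q)(1-Z^2)+(2q-1)\frac{(Z\cos\vartheta-c)^2}{\sin^2\vartheta}.$$

The single-shot data therefore lie on a parabola $p_0=C_0+C_1M_1+C_2M_1^2$. For $C_2\ne0$, eliminating $\vartheta$ gives

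$$\mathcal A=\left|1-\frac2{s^2}\left(C_0-\frac{C_1^2-c^2}{4C_2}\right)\right|.$$

A thermal cloud can also be included, for any $F$, if the transverse spin is nonzero. Suppose that each image returns the diagonal of a rotated one-body density matrix $\rho$, and that $\alpha$ is uniform. Measuring $\alpha$ from the transverse spin, we have $M_1=c\langle S_z\rangle+s|\langle\mathbf S_\perp\rangle|\cos\alpha$. The range of $M_1$ fixes both coefficients, so each image reveals its own $\cos\alpha$.

Write $p=E(\cos\alpha)+\sin\alpha\,O(\cos\alpha)$, with polynomial vectors $E$ and $O$. The mean and covariance at fixed $M_1$ give $E$ and $OO^T$, hence $p(\alpha)$ up to $\alpha\to-\alpha$. The multipole $\rho_{LM}$ enters $p$ with the factor $P_L^M(c)e^{iM\alpha}$, where $P_L^M$ is an associated Legendre function [8]. Thus $\rho$ is determined up to $O(2)$ whenever $P_L^M(c)\ne0$ for all $0\le M\le L\le2F$.

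## IV. Spin noise at zero field

### A. Principle of the method

At zero field, the random orientation replaces the pulse. We call *exceptional* the non-uniaxial states of spin 1, and the non-uniaxial time-reversal invariant states of spin 2 (the biaxial nematics).

**Theorem 2.** *Let $F\ge1$ and $N\ge16F^2$. Suppose that $\zeta$ and $\eta$ give the same counting statistics in setting Z. If at least one of them is not exceptional, they are equivalent. If both are exceptional, they are equivalent provided that both orientation distributions are uniform.*

The idea is that the populations encode the metric of the sphere of axes. Let $\psi_m$ be the amplitudes in Eq. (1), and put $P_m=\sum_{m'\ge m}p_{m'}$ for $m>-F$. Tilting the axis transfers population only between neighboring levels, a fact used for known axes in Ref. [9]. Written as a complex number, the gradient of $P_m$ is

$$v_m=\sqrt{(F+m)(F-m+1)}\;\psi_m^*\psi_{m-1}.\tag{11}$$

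Its length depends only on measured quantities:

$$\nabla P_m\cdot\nabla P_m=(F+m)(F-m+1)\,p_mp_{m-1}.\tag{12}$$

This polynomial identity also holds on the complex sphere.

**Lemma 3** (Appendix B). *Let $\zeta$ be non-uniaxial and $\mathbf n$ generic. If $\zeta$ is not time-reversal invariant, the $2F$ gradients $\nabla P_m$ are pairwise nonparallel. If it is, then $F$ is an integer, $F\ge2$, and the $F$ gradients with $m\ge1$ are pairwise nonparallel.*

### B. Recovery of the spinor

By Lemma 1, $V_\zeta=V_\eta$. By Lemma 3, this variety is a curve for uniaxial states and a surface for all others. In the uniaxial case, Eq. (10) determines $m_0$, and hence the equivalence class.

Let $\zeta$ be neither uniaxial nor exceptional. Over a generic point of the surface, both $p^\zeta$ and $p^\eta$ are local biholomorphisms. There is therefore a local biholomorphism $\Phi$ of the complex sphere with $p^\zeta=p^\eta\circ\Phi$.

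By Eq. (12), the round metric and its pullback by $\Phi$ assign the same squared length to every $\mathrm dP_m$. By Lemma 3, at least three of these covectors are pairwise nonparallel. A quadratic form in two dimensions is fixed by its values on three such covectors, so $\Phi$ is an isometry. A local isometry is determined by its action on one orthonormal frame, so $\Phi$ extends to an element of $O(3,\mathbb C)$.

Use the polar decomposition $\Phi=Re^{i\Omega}$, with $R\in O(3)$ and $\Omega$ real and antisymmetric. Expand the real function $f=p^\eta\circ R$ in Fourier modes $f_j$ about the axis of $\Omega$, so that $f_{-j}=f_j^*$. Then $p^\zeta=\sum_je^{j\omega}f_j$ for some real $\omega$. Since $p^\zeta$ is real, $f_j=0$ whenever $j\omega\ne0$. Hence $p^\zeta=p^\eta\circ R$, and the spinors are equivalent.

### C. Exceptional states

Let the orientation be uniform. For spin 1, $\mathbb E M_1^2=|\langle\mathbf S\rangle|^2/3$, and the spin length determines the class.

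A spin 2 nematic is a real symmetric traceless matrix $Q$, defined up to sign, with $\mathrm{Tr}\,Q^2=1$ and $p_0=\frac32(\mathbf n\cdot Q\mathbf n)^2$. Its class is determined by $(\mathrm{Tr}\,Q^3)^2$. Replacing $\mathbf n$ by a standard Gaussian vector shows that $\mathbb Ep_0^3$ is a positive multiple of

$$\kappa_6+15\kappa_4\kappa_2+10\kappa_3^2+15\kappa_2^3,\qquad\kappa_j=2^{j-1}(j-1)!\,\mathrm{Tr}\,Q^j.$$

Since $\mathrm{Tr}\,Q^4=\frac12$ and $\mathrm{Tr}\,Q^6=\frac14+\frac13(\mathrm{Tr}\,Q^3)^2$, this increases strictly with $(\mathrm{Tr}\,Q^3)^2$. This completes the proof of Theorem 2. ∎

Some knowledge of the distribution is necessary for these two families. They have only two independent populations, and $p$ has rank two. The populations of nearby inequivalent states thus fill a common open set, on which suitable orientation densities produce identical statistics.

## V. Reconstruction from a few images

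For large $N$, one image gives the vector $p(\mathbf n)$ for one unknown axis. We say that a set of images *determines* $\zeta$ if every spinor that reproduces them, with any axes allowed in the setting, is equivalent to $\zeta$.

**Theorem 3.** *(a) In setting R, with $\theta$ as in Theorem 1, every non-uniaxial spinor is determined by $4F$ images, for almost every choice of their azimuths.*

*(b) For $F\ge3/2$, almost every spinor is determined by four images, for almost every choice of axes. Three images leave finitely many classes, and two leave infinitely many. This holds in setting Z, and in setting R for all but finitely many $\theta$.*

Part (a) gives four images for $F=1$ as well. We use the standard dimension theory of semialgebraic sets [17]. The counting argument for (a) is of the kind used by Sontag for parameter identification [18].

*Proof of (a).* Let $\mathcal Z_K$ be the semialgebraic set of spinors that are inequivalent to $\zeta$ and reproduce the first $K$ images. Initially $\dim\mathcal Z_0\le2d$. For $\eta\in\mathcal Z_K$, Section III gives $V_\eta\ne V_\zeta$, so $\eta$ reproduces the next image for only finitely many of its azimuths $\alpha$.

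The set of such pairs $(\eta,\alpha)$ therefore has dimension at most $\dim\mathcal Z_K$. For almost every $\alpha$, its fiber $\mathcal Z_{K+1}$ has strictly smaller dimension. Thus $\mathcal Z_{2d}$ is finite. It is invariant under rotations about $z$, so it can only contain Zeeman states, and these are excluded by almost every image. ∎

*Proof of (b).* Let $\Psi$ send a spinor and three axes to the three images. It is invariant under $G=SO(3)$ in setting Z and $G=SO(2)$ in setting R. We first show that its generic rank is the dimension of its domain minus $\dim G$.

In setting Z, this number is $2d+3$. Take the first axis along $z$, and displace the other two from it by $\varepsilon\xi_1$ and $\varepsilon\xi_2$. Fix the remaining rotation by requiring the matrix $\Xi$ with rows $\xi_1,\xi_2$ to be triangular with positive diagonal.

Subtract the first image from the other two and divide by $\varepsilon$. As $\varepsilon\to0$, the data tend smoothly to $p(\mathbf e_z)$ and the vectors $\Xi v_m$. For a generic spinor, Eq. (12) and Lemma 3 determine $\Xi\Xi^T$ from these data, hence $\Xi$ and the $v_m$. Equation (11) then gives the spinor. This inverse is smooth, so the rank is $2d+3$ at $\varepsilon=0$. It remains so for small $\varepsilon$, and by analyticity almost everywhere.

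Any three distinct axes lie on a circle. If $\theta$ is allowed to vary, setting R therefore also has generic rank $2d+3$. The minors are trigonometric polynomials in $\theta$, so the generic rank at fixed $\theta$ is $2d+2$, as required, with finitely many exceptions.

The points where the rank drops have an image of lower dimension, by the semialgebraic Sard theorem. The points whose $G$-orbit has dimension less than $\dim G$ have a finite image. For almost every configuration, the fiber of $\Psi$ avoids both sets. It is then a compact manifold of dimension $\dim G$, and so a finite union of orbits.

Three images thus leave finitely many classes. For each wrong class $\eta$, Sections III and IV show that $V_\eta$ does not contain $V_\zeta$. Almost every fourth image excludes all of them.

Finally, two images contain $2d$ numbers, while there are $2d+1$ unknowns modulo $G$. Near a generic configuration $p$ is an immersion, so the spinor and the images fix the axes locally. The extra dimension must therefore change the class of the spinor. ∎

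The reconstruction in (b) is stable. By compactness, an approximate solution lies near an exact one, where the differential of $\Psi$ is injective transversally to the orbit. A least-squares fit to four images of $N$ atoms therefore has error $O(N^{-1/2})$ in probability, with a constant depending on the state and the axes.

## VI. Conclusion

We have shown that SG noise is a complete probe of the order parameter of a spinor condensate, up to the broken symmetry and one reflection. The measurement of Ref. [4] works for every spin and every pure state, with one rotation angle and without knowledge of the azimuthal distribution. Generic states are fixed by four images along unknown axes, compared with three along known axes in Ref. [10].

The results assume that only the orientation varies between realizations. They do not cover fluctuations of the shape of the spinor, such as those due to a finite spin temperature. We have not obtained stability constants that are uniform over states, nor decided whether three images already give uniqueness at large $F$.

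## Appendix A: Independence of the Krawtchouk products

Differentiating Eq. (5) with respect to $t$ gives

$$(k+1)K_{k+1}=[c(d-2k)-2m]K_k-s^2(d-k+1)K_{k-1}.$$

Hence $K_k$ has degree $k$, and the sum of its roots is

$$\sigma_k=c\sum_{i<k}(F-i)=\tfrac12ck(d-k+1).$$

For $k\le d$, the recurrence also shows that $K_k$ and $K_{k+1}$ have no common root, since such a root would propagate down to $K_0=1$.

(i) The degree of $U_0$ is $r+l$, which fixes $D$. Its roots sum to $\sigma_r-\sigma_l=\frac12c(r-l)(D+1)$, which fixes $r-l$.

(ii) The root sums of $U_k^+$ and $U_k^-$ differ by

$$\sigma_{r+k}-\sigma_r+\sigma_{l+k}-\sigma_l=ck(D-k+1)\ne0.$$

Their two highest coefficients therefore cannot cancel simultaneously.

(iii) For $k\ge2$, this follows from (ii). For $k=1$, a nontrivial relation must involve both $U_1^+$ and $U_1^-$, by degree. Then $K_r(m)$ divides $K_{r+1}(m)K_l(-m)$, and hence $K_l(-m)$. By symmetry, $K_l(-m)$ divides $K_r(m)$. So $r=l$ and $\sigma_r=-\sigma_r$, which forces $r=0$. ∎

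## Appendix B: Directions of the population gradients

Put $j=F-m$. The amplitudes $\psi_m$ and $\psi_m^*$ equal $A_m$ and $B_{-m}$, respectively, up to positive constants and factors that are geometric in $m$. By Eq. (11), $v_m/v_m^*$ therefore equals

$$\varrho_j=\frac{A_{m-1}\,B_{-m}}{A_m\,B_{-m+1}}$$

up to a factor independent of $m$. Two gradients are generically nonparallel if their $\varrho_j$ differ as rational functions of $(x,y)$. Rotate the state so that $A(x)$ and $B(x)$ have no root at infinity, and set $y=x+\epsilon$. Then

$$A_m=A(x)\sum_k\binom jk\mu_k\epsilon^k,\qquad\mu_k=\frac{(d-k)!}{d!}\frac{A^{(k)}(x)}{A(x)}.$$

The coefficient of $\epsilon^k$ in $\log A_m$ is a polynomial in $j$ of degree at most $k$. For $k=2$ and $k=3$, its leading terms are $h_Aj^2/2$ and $\kappa_Aj^3/6$, where

$$h_A=\mu_2-\mu_1^2,\qquad\kappa_A=\mu_3-3\mu_1\mu_2+2\mu_1^3.$$

The expansion of $B_{-m}$ is the same with $j\to d-j$. At a root $x_0$ of multiplicity $\nu$,

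$$h_A\sim-\frac{\nu(d-\nu)}{d^2(d-1)(x-x_0)^2},\qquad\kappa_A\sim\frac{2\nu(d-\nu)(d-2\nu)}{d^3(d-1)(d-2)(x-x_0)^3},$$

the second formula being used only for $d\ge4$.

The coefficient of $\epsilon^2$ in $\log\varrho_j$ is $j(h_A-h_B)$ plus a term independent of $j$. All the $\varrho_j$ are thus distinct unless $h_A=h_B$. In that case, the multiplicities at every point satisfy $\nu_B=\nu_A$ or $\nu_B=d-\nu_A$. If the second relation holds at some point, all roots of $A$ lie at that point and its antipode, and $\zeta$ is uniaxial. Otherwise $A\propto B$, and $\zeta$ is time-reversal invariant.

In the latter case the roots form antipodal pairs, so $d$ is even, and $d\ge4$ for a non-uniaxial state. The coefficient of $\epsilon^3$ in $\log\varrho_j$ is

$$\tfrac12\kappa_A\left[j^2+(d-1-j)^2\right]$$

plus a term independent of $j$. It takes distinct values for $j=0,\dots,F-1$ unless $\kappa_A\equiv0$. But $\kappa_A\equiv0$ forces every root to have multiplicity $d/2$ or $d$, which makes $\zeta$ uniaxial. ∎
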